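\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Sph{{\mathbb S}}
\newcommand\Ha{{\mathcal H}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dv{\operatorname{div}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\Mod{\operatorname{mod}}
\newcommand\sub{\subseteq}
\newcommand\eps{\epsilon}
\newcommand\ga{\gamma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A Liouville theorem for Schottky sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

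\begin{abstract}
Bonk, Kleiner, and Merenkov showed that a quasisymmetric map from a Schottky set of measure zero in $\Sph^n$ onto another Schottky set is M\"obius. We prove that for $n\ge3$ the same is true on every connected open piece of measure zero, with no porosity assumption. We also replace quasisymmetry by a null condition along almost every coordinate line, which is necessary and sufficient. For sets of positive measure, a homeomorphism with a continuous $W^{1,1}$-extension is M\"obius if and only if it is conformal almost everywhere on the set.

In the plane the global statements hold and the local ones fail. There we show that three continuous derivatives force a map to be M\"obius. This disproves a smoothness conjecture of Merenkov.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Sph^n\sub\R^{n+1}$, $n\ge2$, be the unit sphere with the chordal metric and the spherical measure $\sigma$. We identify it with $\R^n\cup\{\infty\}$ by stereographic projection. A \emph{Schottky set} is what remains of $\Sph^n$ after three or more pairwise disjoint open round balls have been removed. The boundaries of these balls are its \emph{peripheral spheres}.

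A homeomorphism $f$ between subsets of $\Sph^n$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-y|\le t|x-z|$ implies $|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$. A Schottky set is \emph{rigid} if all its quasisymmetric maps onto Schottky sets are restrictions of M\"obius transformations (of either orientation).

The main theorem of Bonk, Kleiner, and Merenkov \cite[Thm.~1.1]{BKM} is that Schottky sets of measure zero are rigid. Their proof needs the map to be defined on the whole set, and it needs the uniform control that quasisymmetry provides. We remove the second requirement in all dimensions and the first for $n\ge3$.

\begin{theorem}\label{T:null}
Let $S$ and $S'$ be Schottky sets in $\Sph^n$, and let $f\colon U\to U'$ be a homeomorphism between relatively open sets $U\sub S$ and $U'\sub S'$. Assume that $n\ge3$ and $U$ is connected, or that $n=2$ and $U=S$. If $U$ has measure zero, then the following conditions are equivalent:
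\begin{itemize}
\item[(i)] $f$ is the restriction of a M\"obius transformation,
\item[(ii)] $f$ is locally quasisymmetric,
\item[(iii)] $\Ha^1(f(\ell\cap U))=0$ for almost every line $\ell\sub\R^n$ in each of the $n$ coordinate directions,
\item[(iv)] $f$ is locally the restriction of a continuous $W^{1,1}$-map from an open subset of $\Sph^n$ into $\Sph^n$.
\end{itemize}
\end{theorem}

Here $\Ha^1$ is Hausdorff $1$-measure. The regularity assumptions are sharp: $n-1$ directions do not suffice in (iii), and $W^{1,1}$ cannot be replaced by $BV$ or by a H\"older class in (iv). See Example~\ref{E:shear}.

If $D$ is a region that contains the closures of all the removed balls, then $S\cap D$ is called a \emph{relative Schottky set} in $D$. It is a connected open subset of $S$. For quasisymmetric maps of relative Schottky sets in dimensions $n\ge3$, rigidity was proved in \cite[Thm.~8.1]{BKM} under the assumption of \emph{local porosity}: near each point, removed balls occur at all locations and all small scales. This is much stronger than having measure zero. To our knowledge it was the best local result in these dimensions, so the implication (ii)$\Rightarrow$(i) is already new.

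Theorem~\ref{T:null} follows from a statement in which $U$ may have any measure. A linear map is \emph{conformal} if it is a non-negative multiple of a linear isometry. We call $f$ \emph{weakly conformal} if it satisfies (iv) with local extensions whose differentials are conformal at almost every point of $U$ where they are defined.

\begin{theorem}\label{T:main}
Let $f\colon U\to U'$ be as in Theorem~\ref{T:null}, with no assumption on the measure of $U$. Then $f$ is the restriction of a M\"obius transformation if and only if it is weakly conformal.
\end{theorem}

This yields a rigidity criterion that covers both the sets of measure zero and the rigid sets of positive measure constructed in \cite[Sect.~8]{BKM}.

\begin{corollary}\label{C:rigid}
A Schottky set $S\sub\Sph^n$, $n\ge3$, is rigid if almost every point of $S$ lies in the closure of some connected relatively open subset of $S$ of measure zero.
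\end{corollary}

We do not obtain a characterization of the rigid sets of positive measure for $n\ge3$.

For $n=2$ the assumption $U=S$ cannot be dropped \cite[Thm.~1.1]{Me1}. Merenkov proved that an orientation preserving quasisymmetric map between planar relative Schottky sets $T$, $T'$ of measure zero in Jordan domains has a continuous and non-vanishing derivative
\begin{equation}\label{E:der}
f'(p)=\lim_{q\to p,\ q\in T}\frac{f(q)-f(p)}{q-p}.
\end{equation}
He conjectured that such maps have derivatives of all orders in this sense (see \cite[Thm.~1.2 and Conj.~1.3]{Me1}, and also \cite{Me2}). In fact this much smoothness restores rigidity. In the next theorem we follow \cite{Me1} and require the removed discs to have disjoint closures.

\begin{theorem}\label{T:plane}
Let $f\colon T\to T'$ be a homeomorphism between relative Schottky sets in regions of $\C$, where $T$ has empty interior. If $f'$, $f''$, $f'''$ exist and are continuous on $T$, and $f'$ has no zeros, then $f$ is the restriction of a M\"obius transformation. In particular, Conjecture~1.3 in \cite{Me1} is false.
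\end{theorem}

From \cite{BKM} we take the use of reflections in peripheral spheres, and the plan of first proving that $f$ is M\"obius on each peripheral sphere. In \cite{BKM} conformality comes from differentiating an equivariant quasiconformal extension, which is built with the Tukia--V\"ais\"al\"a theorem. Porosity ensures that blow-ups again have measure zero. We use neither this extension nor any information on the measure of blow-ups.

The new ingredient is Lemma~\ref{L:calib}. For a map that takes small balls to small balls, it bounds the \emph{sum} of the singular values of the averaged differential in terms of the volume distortion, with the sharp constant. The inequality of arithmetic and geometric means then makes limits of such maps conformal. The same pairing of that inequality with the divergence theorem occurs in the Knothe--Gromov proof of the isoperimetric inequality \cite[App.~I]{MS}. The resulting compactness statement, Proposition~\ref{P:compact}, is an analog in all dimensions of the convergence theorems for circle packings in \cite{RS,HS96}.

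Our equicontinuity estimate is of the transboundary type introduced by Schramm \cite{Sc}. Such estimates, combined with reflections, are central to work on the rigidity of planar circle domains \cite{NY,Nt2}, which goes back to \cite{HS94}; see also \cite{Nt1} and the recent preprint \cite{OA}. For $n=2$ and quasiconformal maps, Theorem~\ref{T:main} is the uniqueness statement in Ntalampekos's \cite[Thm.~1.1]{Nt3}.

Sections~\ref{S:top} and~\ref{S:sob} contain topological and analytic preliminaries. The compactness statement is proved in Section~\ref{S:round} and combined with reflections in Section~\ref{S:refl}. Theorems~\ref{T:null} and~\ref{T:main} and Corollary~\ref{C:rigid} are proved in Section~\ref{S:proof}, and Theorem~\ref{T:plane} in Section~\ref{S:plane}.

\section{Maps between Schottky sets}\label{S:top}

\noindent
Balls are open and round. A ball is \emph{minor} if it lies in a hemisphere; this is so if it omits the antipodal points $0$ and $\infty$. A family of disjoint balls $B_i$ has at most one member that is not minor, and comparison of volumes gives
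\begin{equation}\label{E:sum}
\sum_i(\diam B_i)^n\le C(n).
\end{equation}

We write $S=\Sph^n\setminus\bigcup_{i\in I}B_i$. Two peripheral spheres have at most one common point, and no point lies on three of them. A point of $S$ is \emph{buried} if it lies on none. By \eqref{E:sum}, all balls $B_i$ that come sufficiently close to a buried point lie in a prescribed neighborhood of it. Schottky sets are connected \cite[Lem.~2.1]{BKM}, and the next lemma is a variant of this fact.

\begin{lemma}\label{L:conn}
Let $n\ge3$, let $V$ be a ball, and let $P$ be a countable set. Then $(S\cap V)\setminus P$ is connected and dense in $S\cap V$. If $\bar B_j\sub V$, then $(S\cap V)\setminus\partial B_j$ is connected.
\end{lemma}

\begin{proof}
Join two points of $(S\cap V)\setminus P$ by finitely many circular arcs in $V\setminus P$. Each set $(\partial B_i\cap V)\setminus P$ is path-connected, since $n-1\ge2$. So each maximal subarc in a ball $B_i$ can be replaced by a path in this set. By \eqref{E:sum} the result is a continuous path in $(S\cap V)\setminus P$.

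For the last claim, start with a path in $V\setminus\bar B_j$, and let $P$ consist of the points where $\partial B_j$ touches other peripheral spheres. Density holds because the intersection of $S$ with any ball that meets $S$ is connected and has more than one point, and so is uncountable.
\end{proof}

From now on $f\colon U\to U'$ is a homeomorphism between relatively open subsets of Schottky sets $S$ and $S'$, with $U=S$ (and hence $U'=S'$) if $n=2$. We do not yet assume that $U$ is connected.

\begin{lemma}\label{L:per}
If $\partial B_i\sub U$, then $f(\partial B_i)$ is a peripheral sphere of $S'$.
\end{lemma}

\begin{proof}
For $n=2$ this is \cite[Cor.~2.4]{BKM}. For $n\ge3$ choose a ball $V\supseteq\bar B_i$ with $S\cap V\sub U$, and put $\Sigma=f(\partial B_i)$. By the Jordan--Brouwer theorem $\Sph^n\setminus\Sigma$ has two components, each with boundary $\Sigma$. The connected set $f(S\cap V)\setminus\Sigma$ misses one of them, say $O$. As $f(S\cap V)$ is an open neighborhood of $\Sigma$ in $S'$, the set $S'\cap O$ is open and closed in $S'$, and hence empty. Since $\partial O\sub S'$, it follows that $O$ is a component of $\Sph^n\setminus S'$.
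\end{proof}

Let $I_U=\{i:\partial B_i\sub U\}$. For $i\in I_U$ let $B_i'$ be the complementary component of $S'$ bounded by $f(\partial B_i)$. Set
\[
\hat U=U\cup\bigcup_{i\in I_U}B_i,\qquad \hat U'=U'\cup\bigcup_{i\in I_U}B'_i .
\]
Lemma~\ref{L:per} also applies to $f^{-1}$, so these definitions are symmetric. If $x\in U$ is buried, then $\hat U$ is a neighborhood of $x$ in $\Sph^n$.

Any continuous extensions $\bar B_i\to\bar B_i'$ of the maps $f|\partial B_i$, $i\in I_U$, combine with $f$ to a continuous map $\hat U\to\hat U'$. This is because $\diam B_i$ and $\diam B_i'$ tend to $0$ along every sequence of distinct indices. If the extensions are homeomorphisms, then so is the combined map. By coning we fix one such homeomorphism $h_f\colon\hat U\to\hat U'$.

\begin{lemma}\label{L:buried}
Let $n\ge3$. A point $x\in U$ is buried if and only if $f(x)$ is. If $x$ lies on exactly one peripheral sphere $\Sigma$, and $f(x)$ on exactly one peripheral sphere $\Sigma'$, then $f(W\cap\Sigma)=f(W)\cap\Sigma'$ for all small neighborhoods $W$ of $x$ in $U$.
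\end{lemma}

\begin{proof}
Shrink $U$ so that it contains no peripheral sphere through $x$. Then $U'$ contains none through $f(x)$. Near $x$ the set $\hat U$ coincides with the complement of the at most two balls $B_i$ with $x\in\partial B_i$, and similarly for $\hat U'$ near $f(x)$. By invariance of domain, $h_f$ and its inverse preserve interior points. Both claims follow.
\end{proof}

\section{Sobolev extensions}\label{S:sob}

\noindent
Derivatives, integrals, and diameters refer to the sphere unless we say otherwise, and $|Dg|$ is the operator norm. We write $J_g$ for the Jacobian. If a $W^{1,1}$-map $g$ into $\Sph^n$ is injective on a measurable set $E$, then the area formula \cite{Ha} gives
\begin{equation}\label{E:area}
\int_E|J_g|\le\sigma(g(E)).
\end{equation}

We use Liouville's theorem in the form due to Gehring and Reshetnyak \cite[Ch.~5]{IM}. Let $g$ be a non-constant continuous $W^{1,n}_{\rm loc}$-map from a region in $\Sph^n$ into $\Sph^n$. Suppose that $Dg$ is conformal almost everywhere and $J_g$ does not change sign. Then $g$ is M\"obius if $n\ge3$, and holomorphic or anti-holomorphic if $n=2$. For a $W^{1,n}_{\rm loc}$-homeomorphism the sign condition is automatic, since such a map is differentiable almost everywhere.

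\begin{lemma}\label{L:acl}
Let $O\sub V\sub\Sph^n$ be open, and let $w\colon V\to\R^m$ be bounded and continuous with $w|O\in W^{1,1}(O)$. Suppose $\Ha^1(w(\ell\cap(V\setminus O)))=0$ for almost every line $\ell$ in each coordinate direction. Then $w\in W^{1,1}(V)$, and $Dw=0$ almost everywhere on $V\setminus O$.
\end{lemma}

\begin{proof}
Let $u$ be a component of $w$. On almost every $\ell$ it is locally absolutely continuous in $\ell\cap O$, and its derivative $u'$ is integrable over bounded parts of $\ell\cap O$. For a segment $[a,b]\sub\ell\cap V$ we get
\[
|u(b)-u(a)|\le\Ha^1(u([a,b]))=\Ha^1(u([a,b]\cap O))\le\int_{[a,b]\cap O}|u'|.
\]
So $u$ is absolutely continuous on $[a,b]$, and its derivative vanishes almost everywhere outside $O$. This proves the claim on $V\setminus\{\infty\}$. A point is removable for bounded $W^{1,1}$-functions, as $n\ge2$.
\end{proof}

Applying the lemma to a difference gives the following \emph{replacement principle}. Suppose $g,\tilde g\colon V\to\Sph^n$ are continuous and agree outside an open set $O\sub V$. If $g\in W^{1,1}(V)$ and $\tilde g\in W^{1,1}(O)$, then $\tilde g\in W^{1,1}(V)$, and $D\tilde g=Dg$ almost everywhere outside $O$.

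The next lemma is a version of Gagliardo's extension theorem \cite{Ga}.

\begin{lemma}\label{L:fill}
Let $B,B'$ be balls. Every continuous map $\phi\colon\partial B\to\bar B'$ has a continuous extension $g\colon\bar B\to\bar B'$ in $W^{1,1}(B)$. If $B$ and $B'$ are minor, we can arrange that
\[
\int_B|Dg|\le C(n)\diam(B')\diam(B)^{n-1}.
\]
\end{lemma}

\begin{proof}
By stereographic projection and scaling we may assume that both balls are the Euclidean unit ball. For minor balls these coordinate changes have bounded distortion. Choose Lipschitz maps $\phi_m\colon\partial B\to\bar B'$ with $\phi_0=0$ and $|\phi_m-\phi|\le2^{-m}$. Choose $1/2\le t_0<t_1<\dots<1$ with
\[
1-t_m\le2^{-m}(1+\Lip\phi_m+\Lip\phi_{m+1})^{-1}.
\]
For $\zeta\in\partial B$ put $g(t\zeta)=0$ if $t\le t_0$, put $g(t_m\zeta)=\phi_m(\zeta)$, and interpolate linearly in $t$. Over the $m$-th shell both the radial and the tangential derivatives have integral at most $C(n)2^{-m}$.
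\end{proof}

Applying Lemma~\ref{L:fill} to the maps $f|\partial B_i$, we obtain a second continuous extension $g_f\colon\hat U\to\hat U'$ of $f$. It maps $\bar B_i$ into $\bar B_i'$, and by \eqref{E:sum} and H\"older's inequality
\begin{equation}\label{E:gsum}
\sum_{i\in I_U}\int_{B_i}|Dg_f|<\infty.
\end{equation}
If $f$ is weakly conformal, the replacement principle shows that $g_f$ lies in $W^{1,1}_{\rm loc}$ on the interior of $\hat U$, and that $Dg_f$ is conformal at almost every point of $U$ in this interior.

\begin{proposition}\label{P:impl}
If $U$ has measure zero, then {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)} in Theorem~\ref{T:null}.
\end{proposition}

\begin{proof}
Assume (ii). The set $U\setminus\{\infty\}$ is a countable union of compact sets $A\sub\R^n$ on which $f$ is quasisymmetric. Fix such a set, with distortion function $\eta$. Let $x_1,\dots,x_N$ be a maximal $\delta$-separated subset of $A$, and put $d_j=\diam f(A\cap\bar B(x_j,\delta))$. Then $d_j\le2\eta(1)|f(x_j)-f(x_l)|$ for $l\ne j$. So the balls $B(f(x_j),d_j/(4\eta(1)))$ are disjoint, and $\sum d_j^n\le C$ with $C$ independent of $\delta$. Also $N\delta^n\to0$ as $\delta\to0$, because $A$ is compact and has measure zero.

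The Hausdorff $1$-content of $f(\ell\cap A)$ is at most the sum of those $d_j$ for which $\ell$ meets $\bar B(x_j,\delta)$. For small $\delta$, the integral of this sum over all lines in a fixed direction is at most
\[
C_A\sum_jd_j\delta^{n-1}\le C_A\Big(\sum_jd_j^n\Big)^{1/n}(N\delta^n)^{1-1/n},
\]
which tends to $0$. Hence (iii) holds.

Assume (iii), and let $x\in U$. Choose a ball $V$ around $x$ such that $S\cap\bar V\sub U$ and $f(S\cap\bar V)$ lies in a closed ball $\bar B'$. By Tietze's theorem $f|S\cap\bar V$ extends to a continuous map $\phi\colon\Sph^n\to\bar B'$. Let $V_0$ be a smaller concentric ball. All but finitely many of the balls $B_i$ that meet $V_0$ have their closure in $V$. On these, and on $S\cap V_0$, put $g=g_f$. On the remaining ones let $g$ be the extension of $\phi|\partial B_i$ from Lemma~\ref{L:fill}. Then $g$ is continuous on $V_0$, and $g\in W^{1,1}(V_0\setminus S)$ by \eqref{E:gsum}. Lemma~\ref{L:acl} gives $g\in W^{1,1}(V_0)$.
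\end{proof}

\section{Maps that take small balls to small balls}\label{S:round}

\noindent
Let $0<\eps<1$. We call a homeomorphism $h$ of $\Sph^n$ \emph{$\eps$-round} if there are a continuous $W^{1,1}$-map $g\colon\Sph^n\to\Sph^n$ and two families $\cB$ and $\cK$, each consisting of pairwise disjoint balls, with the following properties:
\begin{itemize}
\item[(R1)] $|g-h|\le\eps$ everywhere.
\item[(R2)] If $B\in\cB$, then $B'=h(B)$ is a ball, $B$ and $B'$ have diameter at most $\eps$, and $g(\bar B)\sub\bar B'$.
\item[(R3)] On the complement $G$ of all balls in $\cB\cup\cK$ we have $g=h$, and $Dg$ is conformal almost everywhere on $G$.
\item[(R4)] $\sum_{K\in\cK}(\diam g(K))^n\le\eps^n$ and $\sum_{K\in\cK}\int_K|Dg|\le\eps$.
\end{itemize}
The members of $\cK$ may meet those of $\cB$. In the application they are the reflected copies of the part of the sphere where nothing is known about $f$.

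Define $\rho=(\sigma(B')/\sigma(B))^{1/n}$ on each $B\in\cB$, $\rho=|Dg|$ on $G$, and $\rho=0$ elsewhere. Since $h$ is injective, \eqref{E:area} gives
\begin{equation}\label{E:rho}
\int\rho^n\le\sigma(\Sph^n).
\end{equation}

A \emph{test field} is a smooth field $X$ of linear maps $X(x)\colon T_x\Sph^n\to\R^{n+1}$. Its rows are tangent vector fields, and their divergences form the vector $\dv X$. We write $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt inner product, while $|X|$ remains the operator norm.

\begin{lemma}\label{L:calib}
For every test field $X$ there is a constant $C_X$, depending only on $X$, such that for every $\eps$-round $h$,
\[
-\int g\cdot\dv X=\int\langle Dg,X\rangle\le n\int\rho\,|X|+C_X\eps.
\]
\end{lemma}

\begin{proof}
Let $B\in\cB$. Let $r$ and $r'$ be the Euclidean radii of the $(n-1)$-spheres $\partial B$ and $\partial B'$ in $\R^{n+1}$, and let $c'$ be the center of $\partial B'$. As $B'$ is minor, $|g-c'|\le r'\le\eps$ on $\bar B$. Denote by $\omega_n$ the volume of the unit ball in $\R^n$, and by $\nu$ the outer unit normal of $B$ in $\Sph^n$. The divergence theorem gives
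\begin{align*}
\int_B\langle Dg,X\rangle
&=\int_{\partial B}(g-c')\cdot X\nu-\int_B(g-c')\cdot\dv X\\
&\le n\omega_nr^{n-1}r'\max_{\bar B}|X|+\eps\,\sigma(B)\max|\dv X|.
\end{align*}
A cap has at least the measure of the flat disc with the same boundary. Therefore
\[
\omega_nr^{n-1}r'\le\sigma(B)^{1-1/n}\sigma(B')^{1/n}=\int_B\rho.
\]
Moreover, $|X|$ oscillates by at most a constant multiple of $\eps$ on $\bar B$. We sum over $B\in\cB$ and use \eqref{E:rho} to bound $\int\rho$. On $G$ we have $\langle Dg,X\rangle\le n\rho|X|$ pointwise. By (R4) the rest of the sphere contributes at most $n\eps\max|X|$.
\end{proof}

For disjoint continua $E$ and $F$ let $\Mod(E,F)$ be the $n$-modulus of the family of curves that join them.

\begin{lemma}\label{L:mod}
There is a constant $C=C(n)$ such that if $h$ is $\eps$-round and $d=\dist(h(E),h(F))>C\eps$, then $\Mod(E,F)\le C(d-C\eps)^{-n}$.
\end{lemma}

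\begin{proof}
Fix a Borel representative of $|Dg|$, and put
\[
\tau=|Dg|\chi_G+\sum_{D\in\cB\cup\cK}\frac{\diam g(D)}{\diam D}\,\chi_{2D},
\]
where $2D$ is the concentric ball of twice the radius. Bojarski's inequality \cite{Bo} states that $\|\sum a_D\chi_{2D}\|_{L^n}\le C\|\sum a_D\chi_D\|_{L^n}$ for $a_D\ge0$. We apply it to $\cB$ and to $\cK$. Together with \eqref{E:sum}, \eqref{E:rho}, and (R4) it gives $\|\tau\|_{L^n}\le C$.

Let $\alpha$ be a non-constant rectifiable curve from $y$ to $z$, parametrized by arclength. Suppose first that $g\circ\alpha$ is absolutely continuous and $|(g\circ\alpha)'|\le|Dg|\circ\alpha$ almost everywhere. Projecting $g\circ\alpha$ to the line through $g(y)$ and $g(z)$, we obtain
\[
|g(y)-g(z)|\le\int_\alpha|Dg|\chi_G\,ds+\sum_{D\cap\alpha\ne\emptyset}\diam g(D).
\]
If $\alpha$ meets $D$ and leaves $2D$, then it has length at least $\frac12\diam D$ in $2D$. The other balls $D$ that meet $\alpha$ have radius at least $\frac14\diam\alpha$. By comparison of volumes there are at most $C$ of them, and each contributes at most $\eps$. Hence
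\begin{equation}\label{E:curve}
|g(y)-g(z)|\le2\int_\alpha\tau\,ds+C\eps.
\end{equation}

Now let $\alpha$ be any non-constant rectifiable curve from $y$ to $z$. Approximate $g$ by smooth $\R^{n+1}$-valued maps, uniformly and in $W^{1,1}$. Fubini's theorem then shows that $A\circ\alpha$ has the property assumed above for almost every rotation $A\in SO(n+1)$. Average \eqref{E:curve} for these curves over a neighborhood of the identity in which $|g\circ A-g|\le\eps$. By (R1) we get
\[
|h(y)-h(z)|\le2\int_\alpha\bar\tau\,ds+C\eps,
\]
where $\bar\tau$ is the average of the functions $\tau\circ A$. It does not depend on $\alpha$, and $\|\bar\tau\|_{L^n}\le\|\tau\|_{L^n}$. So $2\bar\tau/(d-C\eps)$ is admissible for the curves joining $E$ and $F$.
\end{proof}

\begin{proposition}\label{P:compact}
Let $h_k$ be $\eps_k$-round, where $\eps_k\to0$. Suppose there are points $a_k^1,a_k^2,a_k^3$ whose mutual distances, and the mutual distances of whose images under $h_k$, are bounded below by a positive constant. Then a subsequence of $(h_k)$ converges uniformly to a M\"obius transformation.
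\end{proposition}

\begin{proof}
We first show equicontinuity. If it fails, then along a subsequence there are points $x_k,y_k\to x$ with $h_k(x_k)\to p$ and $h_k(y_k)\to q\ne p$. We may assume that $a_k^m\to a^m$ and $h_k(a_k^m)\to b^m$, and that $a^1,a^2\ne x$. After interchanging the labels $1$ and $2$ if necessary, the sets $\{p,b^1\}$ and $\{q,b^2\}$ are disjoint. As $n\ge2$, they lie in two disjoint continua.

Adding short arcs, we find continua $E_k'\ni h_k(x_k),h_k(a_k^1)$ and $F_k'\ni h_k(y_k),h_k(a_k^2)$ whose distance is bounded below for large $k$. Their preimages $E_k$ and $F_k$ under $h_k$ have diameters bounded below, and $\dist(E_k,F_k)\to0$. Hence $\Mod(E_k,F_k)\to\infty$ by \cite[Thm.~10.12]{Va}. This contradicts Lemma~\ref{L:mod}.

So we may assume that $h_k$, and with it the associated map $g_k$, converges uniformly to a map $\Phi$ of degree $\pm1$. We may also assume that the associated functions $\rho_k$ converge weakly in $L^n$ to a function $\rho\ge0$. It satisfies \eqref{E:rho}. By Lemma~\ref{L:calib},
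\[
-\int\Phi\cdot\dv X\le n\int\rho\,|X|
\]
for all test fields $X$. By duality $\Phi\in W^{1,n}$, and by approximation $\int\langle D\Phi,X\rangle\le n\int\rho|X|$ for all bounded measurable fields $X$.

Let $\lambda_1,\dots,\lambda_n$ be the singular values of $D\Phi$. Take for $X$ an isometric factor in the polar decomposition of $D\Phi$, multiplied by the characteristic function of an arbitrary measurable set. This shows that $\lambda_1+\dots+\lambda_n\le n\rho$ almost everywhere. The degree formula for continuous $W^{1,n}$-maps now gives
\[
\sigma(\Sph^n)=\Big|\int J_\Phi\Big|\le\int\lambda_1\cdots\lambda_n\le\int\Big(\frac{\lambda_1+\dots+\lambda_n}n\Big)^n\le\int\rho^n\le\sigma(\Sph^n).
\]
Equality holds throughout. Thus $J_\Phi$ does not change sign, and $\lambda_1=\dots=\lambda_n$ almost everywhere. By Liouville's theorem $\Phi$ is a M\"obius transformation; for $n=2$ we use here that its degree is $\pm1$.
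\end{proof}

\section{Reflections}\label{S:refl}

\noindent
Large balls can be traded for small ones by finitely many reflections. We formulate this for the following data:
\begin{itemize}
\item a homeomorphism $h$ of $\Sph^n$ and a continuous $W^{1,1}$-map $g\colon\Sph^n\to\Sph^n$;
\item minor complementary components $B_i$, $i\in I_0$, of a Schottky set, such that the sets $B_i'=h(B_i)$ are minor complementary components of a second Schottky set, $g(\bar B_i)\sub\bar B_i'$, and $g=h$ on $\partial B_i$;
\item sets $K$ and $K'$, both balls or both empty, with $g(K)\cup h(K)\sub K'$.
\end{itemize}
We assume that outside $K\cup\bigcup_{i\in I_0}B_i$ we have $g=h$, and that $Dg$ is conformal almost everywhere there.

Given $\eps\in(0,1)$, let $J$ be the finite set of all $i\in I_0$ such that $B_i$ or $B_i'$ has diameter greater than $\eps$. Put $\Omega=\Sph^n\setminus\bigcup_{j\in J}B_j$. For $j\in J$ let $R_j$ and $R_j'$ be the reflections in $\partial B_j$ and $\partial B_j'$, and let $\Gamma$ be the group generated by the $R_j$. Each $\ga\in\Gamma$ is a unique reduced word in the $R_j$, and the sets $\ga(\Omega)$ have disjoint interiors \cite[Sect.~3]{BKM}. We denote by $\ga'$ the same word in the $R_j'$.

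\begin{lemma}\label{L:refl}
Suppose that $K\sub\Omega$ and
\begin{equation}\label{E:holes}
\sum_{\ga\in\Gamma}(\diam\ga'(K'))^n\le\eps^n,\qquad
\sum_{\ga\in\Gamma}\int_{\ga(K)}|D(\ga'\circ g\circ\ga^{-1})|\le\eps.
\end{equation}
Then $h|\Omega$ extends to an $\eps$-round homeomorphism.
\end{lemma}

\begin{proof}
Put $h_1=h$. Define $h_{N+1}=h$ on $\Omega$ and $h_{N+1}=R_j'\circ h_N\circ R_j$ on $B_j$ for $j\in J$. Define $g_N$ from $g$ in the same way. By induction $h_N$ is a homeomorphism and $g_N$ is continuous, and $g_N\in W^{1,1}$ by the replacement principle.

The sphere is the union of the sets $\ga(\Omega)$, where $\ga$ has length less than $N$, and of the \emph{terminal balls} $\ga(B_j)$, where $j\in J$ and $\ga$ has length $N-1$ and does not end in $R_j$. On each of these pieces $h_N=\ga'\circ h\circ\ga^{-1}$ and $g_N=\ga'\circ g\circ\ga^{-1}$.

By \cite[Lem.~3.3]{BKM}, only finitely many of the balls obtained from the complementary components of a Schottky set by reduced words of reflections exceed a given diameter. So we can fix $N$ such that all terminal balls and their images under $h_N$ have diameter at most $\eps$.

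Let $\cB$ consist of the terminal balls and the balls $\ga(B_i)$, $i\in I_0\setminus J$, and let $\cK$ consist of the balls $\ga(K)$. In both cases $\ga$ has length less than $N$. The reflection in the boundary of a minor ball is $1$-Lipschitz on the complement of this ball. Hence every $\ga$ is $1$-Lipschitz on $\Omega$, and every $\ga'$ on $h(\Omega)$. This gives (R2) for $h_N$ and $g_N$. Property (R3) is inherited from $g$ and $h$, and (R4) follows from \eqref{E:holes}. Finally, where $g_N$ and $h_N$ differ, their values lie in a common set $\overline{h_N(B)}$, $B\in\cB$, or $\ga'(K')$. So (R1) holds.
\end{proof}

\begin{proposition}\label{P:global}
Every weakly conformal homeomorphism $f\colon S\to S'$ between Schottky sets in $\Sph^n$, $n\ge2$, is the restriction of a M\"obius transformation.
\end{proposition}

\begin{proof}
We may assume that $0,\infty\in S$ and that $f$ fixes both points. Then all $B_i$ and $B_i'$ are minor. Apply Lemma~\ref{L:refl} with $h=h_f$, $g=g_f$, $I_0=I$, and $K=K'=\emptyset$. It shows that $f$ has an $\eps$-round extension for every $\eps\in(0,1)$. Now use Proposition~\ref{P:compact} with three fixed points of $S$.
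\end{proof}

For a locally defined map the same argument works infinitesimally.

\begin{proposition}\label{P:point}
Let $n\ge3$, let $f\colon U\to U'$ be weakly conformal, and let $x\in U$ be buried. If $y_k,z_k\in U\setminus\{x\}$ tend to $x$ and $|z_k-x|/|y_k-x|\to1$, then
\[
\frac{|f(z_k)-f(x)|}{|f(y_k)-f(x)|}\to1.
\]
\end{proposition}

\begin{proof}
We may assume $x=f(x)=0$. This point is buried in $S'$ as well. Write $\|\cdot\|$ for the Euclidean norm on $\R^n$, and put $\Delta(r)=\{\|u\|<r\}$. Let $K$ be the hemisphere $\Sph^n\setminus\bar\Delta(1)$.

\smallskip\noindent
\emph{Step 1: Extension to the sphere.} After a dilation of the source we may assume that $\bar\Delta(3)$ lies in the interior of $\hat U$, that $h_f$ omits $\infty$ on $\bar\Delta(3)$, and that every ball $B_i$ meeting $\bar\Delta(1)$ lies in $\Delta(2)$. Let $I_0$ be the set of indices of these balls.

The topological sphere $h_f(\partial\Delta(2))$ is bicollared. By the generalized Schoenflies theorem \cite{Br} it bounds a closed $n$-cell on each side. So $h_f|\bar\Delta(2)$ extends to a homeomorphism $h$ of $\Sph^n$ with $h(\infty)=\infty$.

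The map $g_f$ takes the value $0$ only at $0$. Let $\iota$ be the inversion in $\partial\Delta(1)$, and let $\psi$ be a smooth function with support in $\Delta(3)$ that equals $1$ near $\bar\Delta(2)$. Put $g=g_f$ on $\bar\Delta(2)$, $g=\iota(\psi\cdot(\iota\circ g_f))$ on $\Delta(3)\setminus\bar\Delta(2)$, and $g=\infty$ elsewhere. Then $g$ is a continuous $W^{1,1}$-map. Both $g$ and $h$ omit $0$ on $\bar K$. After a dilation of the target we therefore have $g(K)\cup h(K)\sub K$. Thus we have data as at the beginning of this section, with $K'=K$.

\smallskip\noindent
\emph{Step 2: Rescaling.} Put $t_k=\|y_k\|$ and $s_k=\|f(y_k)\|$. Rescale the source by $1/t_k$ and the target by $1/s_k$. The rescaled balls $B_i/t_k$ and $B_i'/s_k$, $i\in I_0$, omit $0$ and $\infty$, and so they are minor. Fix $\eps\in(0,1)$. We claim that Lemma~\ref{L:refl} applies to the rescaled data if $k$ is large.

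Let $J_k$ and $\Gamma_k$ be the corresponding index set and group. If $j\in J_k$, then $B_j$ meets $\Delta(4t_k/\eps)$ or $B_j'$ meets $\Delta(4s_k/\eps)$. Since $0$ is buried in both sets and $h$ is a homeomorphism, there are numbers $\delta_k\ge\max\{t_k,s_k\}$ with $\delta_k\to0$ such that
\[
B_j\cup B_j'\sub\Delta(\delta_k)\quad\text{for all }j\in J_k.
\]
Assume $\delta_k\le1/2$, and put $L=\Sph^n\setminus\bar\Delta(\delta_k)\supseteq K$. For $\ga\in\Gamma_k$ define
\[
A_\ga(u)=\ga(u/t_k),\qquad A'_\ga(u)=\ga'(u/s_k).
\]
The balls $A_\ga(L)$, $\ga\in\Gamma_k$, are pairwise disjoint. They are minor: for the identity this follows from $\delta_k\ge t_k$, and each of the others lies in a ball $B_j/t_k$. The same holds for the balls $A'_\ga(L)$. If $d_\ga$ and $d_\ga'$ denote the respective diameters, then
\begin{equation}\label{E:dist}
|DA_\ga|\le C\delta_kd_\ga\quad\text{and}\quad|DA'_\ga|\le C\delta_kd'_\ga\quad\text{on }K,
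\end{equation}
where $C=C(n)$.

To see this, write $A_\ga=\pi\circ M\circ(\delta_k\iota)$. Here $\pi$ is a dilation followed by a rotation of the sphere that maps $\Delta(1)$ onto $A_\ga(L)$, and $M$ is a M\"obius transformation preserving $\Delta(1)$. The map $\delta_k\iota$ sends $K$ into $\Delta(1/2)$ with derivative at most $2\delta_k$. Moreover, $|DM|\le C$ on $\Delta(1/2)$, and $|D\pi|\le Cd_\ga$ on $\Delta(1)$. The proof for $A'_\ga$ is the same.

By \eqref{E:dist} and \eqref{E:sum}, the first sum in \eqref{E:holes} for the rescaled data is
\[
\sum_\ga(\diam A'_\ga(K))^n\le C\delta_k^n\sum_\ga(d'_\ga)^n\le C\delta_k^n.
\]
By a change of variables and H\"older's inequality, the second is
\begin{align*}
\sum_\ga\int_{A_\ga(K)}|D(A'_\ga\circ g\circ A_\ga^{-1})|
&\le\sum_\ga\int_K(|DA'_\ga|\circ g)\,|Dg|\,|DA_\ga|^{n-1}\\
&\le C\delta_k^n\sum_\ga d'_\ga d_\ga^{n-1}\int_K|Dg|
\le C\delta_k^n\int_K|Dg|.
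\end{align*}
Both tend to $0$, and the claim follows.

\smallskip\noindent
\emph{Step 3: The limit.} For each $\eps$ and all large $k$ we have found an $\eps$-round homeomorphism that fixes $0$ and $\infty$, sends $y_k/t_k$ to $f(y_k)/s_k$, and sends $z_k/t_k$ to $f(z_k)/s_k$. Along any given subsequence we can let $\eps\to0$ slowly and apply Proposition~\ref{P:compact} with the triples $0$, $y_k/t_k$, $\infty$. The limit is a M\"obius transformation that fixes $0$ and $\infty$ and takes some unit vector to a unit vector. So it is an orthogonal map. Since $\|z_k\|/t_k\to1$, we conclude that $\|f(z_k)\|/s_k\to1$ along a further subsequence. This proves the proposition.
\end{proof}

\section{Rigidity}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
M\"obius transformations are weakly conformal. For the converse, the case $n=2$ is Proposition~\ref{P:global}. So let $n\ge3$, and let $f$ be weakly conformal. Denote by $P$ the countable set of all $x\in U$ such that $x$ or $f(x)$ lies on two peripheral spheres. The connectedness of $U$ is used only in the last step.

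\smallskip\noindent
\emph{Step 1: Doubling.} Suppose that $x\in U\setminus P$ is not buried. Let $\Sigma$, $\Sigma'$, and an open set $W$ be as in Lemma~\ref{L:buried}, and let $R$ and $R'$ be the reflections in $\Sigma$ and $\Sigma'$. Define $\tilde f=f$ on $W$ and $\tilde f=R'\circ f\circ R$ on $R(W)$. This is a homeomorphism between relatively open subsets of the Schottky sets $S\cup R(S)$ and $S'\cup R'(S')$.

The map $\tilde f$ is weakly conformal. This is clear away from $\Sigma$. Near a point of $\Sigma$, take a local extension $g$ of $f$, replace it by $R'\circ g\circ R$ inside the removed ball bounded by $\Sigma$, and use the replacement principle. Note that $x$ is buried in $S\cup R(S)$.

\smallskip\noindent
\emph{Step 2: If $i\in I_U$, then $f|\partial B_i$ is M\"obius.} By Step~1 and Proposition~\ref{P:point}, the homeomorphism $f\colon\partial B_i\to\partial B_i'$ has linear dilatation $1$ at every point outside $P$, in any conformal charts. In dimension $m\ge2$, a homeomorphism whose linear dilatation is bounded outside a set of $\sigma$-finite Hausdorff $(m-1)$-measure is quasiconformal \cite{Ge,KK}. We apply this with $m=n-1$. It follows that $f|\partial B_i$ is locally in $W^{1,m}$ and differentiable almost everywhere, with conformal differential. By Liouville's theorem it is a M\"obius map between the two spheres; for $m=2$ we use that it is a homeomorphism of the whole sphere. So it extends to a M\"obius transformation $M_i$ of $\Sph^n$ with $M_i(B_i)=B_i'$.

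\smallskip\noindent
\emph{Step 3: $f$ is M\"obius near each buried point.} Let $F\colon\hat U\to\hat U'$ be the homeomorphism that equals $f$ on $U$ and $M_i$ on $B_i$. Choose a ball $V$ around the given point with $\bar V$ in the interior of $\hat U$. By H\"older's inequality,
\[
\sum_{i\in I_U}\int_{B_i}|DM_i|\le\sum_{i\in I_U}\sigma(B_i)^{1-1/n}\sigma(B_i')^{1/n}\le\sigma(\Sph^n).
\]
Comparing $F$ with $g_f$ by the replacement principle, we see that $F\in W^{1,1}(V)$ and that $DF$ is conformal almost everywhere on $V$. Then $|DF|^n=|J_F|$ is integrable by \eqref{E:area}. By Liouville's theorem $F|V$ is M\"obius.

\smallskip\noindent
\emph{Step 4: Conclusion.} Steps~2 and~3 also apply to the maps $\tilde f$ from Step~1. So $f$ agrees with a M\"obius transformation near each point of $U\setminus P$.

This transformation is unique, because no non-empty open subset of $S$ lies in an $(n-1)$-sphere. Indeed, otherwise two of the closed balls $\bar B_i$ would cover a neighborhood of a point of $S$, which is impossible. Lemma~\ref{L:conn} now shows that $f$ agrees with a single M\"obius transformation on $S\cap V$ whenever $V$ is a ball with $S\cap V\sub U$. Since $U$ is connected, the theorem follows.
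\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:null}]
Clearly (i) implies (ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) by Proposition~\ref{P:impl}. As $U$ has measure zero, (iv) says that $f$ is weakly conformal. So (iv) implies (i) by Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rigid}]
Let $f\colon S\to S'$ be quasisymmetric. By \cite[Prop.~5.2]{BKM} it extends to a quasiconformal map $F$ of $\Sph^n$. The union of all relatively open null subsets of $S$ has measure zero. By Lemma~\ref{L:conn} its components $W_j$ are open in $S$, and so there are only countably many. By Theorem~\ref{T:null} and continuity, $F$ agrees with a M\"obius transformation on each $\bar W_j$. Hence $DF$ is conformal almost everywhere on $\bigcup_j\bar W_j$, which has full measure in $S$. Now apply Theorem~\ref{T:main}.
\end{proof}

The following modification of \cite[Ex.~7.4]{BKM} shows that the regularity in Theorem~\ref{T:null} cannot be lowered, even if $U=S$ and both sets have measure zero.

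\begin{example}\label{E:shear}
Let $n\ge2$ and $0<\beta<1$. Choose a Cantor set $Z\sub[0,1]$ of measure zero and a non-decreasing $\beta$-H\"older function $c\colon\R\to[0,1]$ that is locally constant outside $Z$, with $c(0)=0$ and $c(1)=1$. Define
\[
F(x)=x+c(x_1)e_2,\qquad F(\infty)=\infty.
\]
By Vitali's theorem, disjoint balls in $(\R\setminus Z)\times\R^{n-1}$ can be chosen to cover almost all of $\R^n$. Their complement in $\Sph^n$ is a Schottky set $S$ of measure zero.

The homeomorphism $F$ preserves Lebesgue measure and is a translation on each of the balls. So $F(S)$ is also a Schottky set of measure zero. Both $F$ and $F^{-1}$ are $\beta$-H\"older and of bounded variation. On each line orthogonal to $e_1$ the map $F$ is a Euclidean isometry, so (iii) holds in the directions $e_2,\dots,e_n$. But $F|S$ is not M\"obius, since it is the identity where $x_1<0$ and a non-trivial translation where $x_1>1$.
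\end{example}

\section{Relative Schottky sets in the plane}\label{S:plane}

\noindent
We use two elementary facts from \cite[Sect.~2]{Me1}. First, homeomorphisms between planar relative Schottky sets take peripheral circles to peripheral circles. Second, such a set $T$ is connected, and for $p\in T$ and small $r>0$ any two points of $T\cap B(p,r)$ can be joined by a rectifiable curve in $T\cap B(p,2r)$.

\begin{proof}[Proof of Theorem~\ref{T:plane}]
The Schwarzian derivative
\[
\mathcal Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2
\]
is continuous on $T$. Let $z(t)=c+re^{it}$ parametrize a peripheral circle. Then $f\circ z$ is a regular $C^3$-curve in a circle. Its Schwarzian derivative with respect to $t$ is real, because it does not change when we move this circle to the real line by a M\"obius transformation. By the chain rule it equals $\frac12-r^2e^{2it}\,\mathcal Sf(z(t))$. Thus
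\begin{equation}\label{E:real}
e^{2it}\,\mathcal Sf(c+re^{it})\in\R\quad\text{for all }t.
\end{equation}
Since $T$ has empty interior, each $p\in T$ is the limit of a sequence of peripheral circles whose radii tend to $0$. Using \eqref{E:real} for these circles with $t=0$ and $t=\pi/4$, we see that both $\mathcal Sf(p)$ and $i\,\mathcal Sf(p)$ are real. So $\mathcal Sf\equiv0$ on $T$.

Fix $p\in T$. After post-composition with a M\"obius transformation we may assume, working near $p$, that $f(p)=p$, $f'(p)=1$, and $f''(p)=0$. The function $N=f''/f'$ satisfies $N'=N^2/2$ and $N(p)=0$. Let $\alpha$ be a rectifiable curve in $T$ that starts at $p$, stays near $p$, and is parametrized by arclength. Then $u=N\circ\alpha$ has bounded Dini derivatives, so it is Lipschitz, and $|u'|\le C|u|$ almost everywhere. Hence $u\equiv0$. Therefore $f''=0$ near $p$. Integrating twice along such curves shows that $f$ is the identity near $p$. So the original map is locally M\"obius, and it is M\"obius because $T$ is connected.

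To refute the conjecture we need one quasisymmetric map between relative Schottky sets of measure zero that preserves orientation and is not M\"obius. Such maps are provided by \cite[Thm.~1.1]{Me1}; we recall a construction. Let $T$ be a relative Schottky set of measure zero in the unit disc $\D$. Mark four points on $\partial\D$ to make $Q=\Sph^2\setminus\D$ a quadrilateral, and choose a Beltrami coefficient on $Q$ whose solutions change the modulus of $Q$.

Extend this coefficient so that it is invariant under the reflections in the peripheral circles of the Schottky set $T\cup Q$. As in \cite[Sect.~7]{BKM}, the corresponding quasiconformal map $F$ of the sphere, normalized by $F(\infty)=\infty$, takes $T\cup Q$ to a Schottky set. Then $F|T$ is a quasisymmetric map onto a relative Schottky set of measure zero in the Jordan domain $F(\D)$. If it agreed with a M\"obius transformation, then so would $F$ on $\bar T\supseteq\partial\D$, and $F(Q)$ would have the same modulus as $Q$. So $F|T$ is not M\"obius.

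The conjecture asserts that $F|T$ has a non-vanishing derivative \eqref{E:der} and derivatives of all orders. The third derivative would then be continuous, contrary to the first part of the theorem.
\end{proof}

\end{document}
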